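\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{mproposition}{Proposition}
\renewcommand{\themproposition}{\Alph{mproposition}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maintheoremprecise}{Main Theorem (precise form)}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ptwo}{\mathbb{P}^2(\mathbb{C})}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lav}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sep}{\medskip\begin{center}$\diamond$\end{center}\medskip}

\title[Wandering Fatou components: a short proof]{A short proof that a polynomial skew-product can have a wandering Fatou component}
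\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Astorg, Buff, Dujardin, Peters and Raissy on wandering Fatou components of polynomial skew-products, in its full generality. No approximate Fatou coordinates are used. We subtract an explicit orbit of a M\"obius map from the true orbit. The non-summable terms in the resulting recurrence are odd under time reversal, so they cancel.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a polynomial self-map of $\C^2$, or an endomorphism of $\Ptwo$. A point lies in the \emph{Fatou set} of $P$ if, on some neighborhood of it, the iterates $P^{\circ n}$ form a normal family of maps to $\Ptwo$. A connected component of this set is \emph{wandering} if its successive images lie in pairwise distinct components. Sullivan \cite{Su} proved that rational maps in one variable have no such components. Starting from an idea of Lyubich, Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} showed that the situation is different in two variables.

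\begin{maintheorem}
Some polynomial skew-product of $\C^2$ extends to an endomorphism of $\Ptwo$ that has a wandering Fatou component.
\end{maintheorem}

They deduce this from a criterion involving the Lavaurs map $\Lav_f$, whose definition is recalled below.

\begin{maintheoremprecise}
Consider polynomials $f(z)=z+z^2+O(z^3)$ and $g(w)=w-w^2+O(w^3)$, and put
\[
P(z,w):=\Bigl(f(z)+\frac{\pi^2}{4}w,\ g(w)\Bigr).
\]
Suppose that $\Lav_f$ has an attracting fixed point. Then $P$ has a wandering Fatou component.
\end{maintheoremprecise}

We give a new and much shorter proof of both statements. Besides elementary complex analysis, it needs only the classical facts about a single parabolic fixed point that are collected in Appendix~\ref{app}. It also recovers the complex examples of \cite{ABDPR}.

\begin{example}
For small $r>0$ and $a\in D(1-r,r)$, the map
\[
(z,w)\longmapsto\Bigl(z+z^2+az^3+\frac{\pi^2}{4}w,\ w-w^2+w^3\Bigr)
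\]
extends to $\Ptwo$ and has a wandering Fatou component.
\end{example}

\sep

Write $f(z)=z+z^2+az^3+O(z^4)$ and $b:=1-a$. The \emph{parabolic basin} $\B_f$ consists of the points whose orbit tends to $0$ without landing on it, and $\B_g$ is defined likewise. There are holomorphic maps $\phi_f:\B_f\to\C$ and $\psi_f:\C\to\C$ satisfying
\[
\phi_f(f(z))=\phi_f(z)+1,\qquad \psi_f(Z+1)=f(\psi_f(Z)),
\]
and normalized, with the principal branch of the logarithm, by
\begin{align*}
\phi_f(-1/Z)&=Z-b\log Z+o(1)&&\text{as }\re Z\to+\infty,\\
-1/\psi_f(Z)&=Z+b\log(-Z)+o(1)&&\text{as }\re Z\to-\infty.
\end{align*}
The \emph{Lavaurs map} is $\Lav_f:=\psi_f\circ\phi_f:\B_f\to\C$.

As in \cite{ABDPR}, the theorem rests on two propositions. Nearly all the difficulty is in the first, a non-autonomous version of Lavaurs' theorem on parabolic implosion \cite{La,Do,Sh}.

\begin{mproposition}\label{key}
Locally uniformly for $(z,w)\in\B_f\times\B_g$,
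\[
\lim_{n\to\infty}P^{\circ(2n+1)}\bigl(z,g^{\circ n^2}(w)\bigr)=\bigl(\Lav_f(z),0\bigr).
\]
\end{mproposition}

\begin{mproposition}\label{attracting}
There is $r>0$ such that, for every $a\in D(1-r,r)$, the Lavaurs map of $z+z^2+az^3$ has an attracting fixed point.
\end{mproposition}

Here is the idea behind our proof of Proposition~\ref{key}. Put $N=2n+1$. The first coordinate $z_k$ of the orbit stays close to
\[
x_k=-\tan(\pi/N)\cot(k\pi/N),
\]
which is an exact orbit of a M\"obius map. We follow the difference $z_k-x_k$, rescaled to remove the linear part of the dynamics. Two effects move it appreciably: the cubic term of $f$, and the slow decrease of the second coordinate. Both change sign under $k\mapsto N-k$. So the rescaled difference has nearly the same value at time $N-K$ as at time $K$. This is the content of Proposition~\ref{key}, because at these two times it reads off the attracting and the repelling Fatou coordinate.

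\sep

The original proof of Proposition~\ref{key} takes up Sections~2 and~3 of \cite{ABDPR}. It builds $w$-dependent approximate Fatou coordinates, shows that they nearly conjugate the dynamics to a translation, and matches them with the true coordinates at an intermediate time scale $n^\alpha$, where $1/2<\alpha<2/3$. Astorg, Boc Thaler and Peters \cite{ABP} later obtained precise convergence estimates by a method based on parabolic curves. Wandering components for other classes of maps were found by Astorg and Boc Thaler \cite{AT} and, by different methods, by Berger and Biebler \cite{BB}.

Two lines of work are closest to ours. Astorg and Bianchi \cite{AB} compute the limiting Lavaurs map for general additive non-autonomous perturbations, and derive Proposition~\ref{key} as a corollary. Their proof again uses approximate Fatou coordinates and the scale $n^\alpha$. Vivas \cite{Vi}, followed by Huneycutt, Sandberg-Clark and Vivas \cite{HSV}, treats the M\"obius map $f(z)=z/(1-z)$ through matrix products and orthogonal polynomials. The Chebyshev numbers $s_k$ used below appear in \cite{Vi,HSV}. The cancellation of an antisymmetric perturbation appears there and in \cite{AB}.

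What we add is that the comparison with a M\"obius orbit works directly for every $f$. The cubic term need not be conjugated away, since it cancels by the same symmetry. The only coordinate changes are then affine, and the cut-off time $K$ does not depend on $n$, so that entering and leaving the neighborhood of the origin is just a matter of continuity.

\medskip

Section~\ref{sec:wandering} derives the theorem from the two propositions, along the lines of \cite{ABDPR}. Section~\ref{sec:implosion} proves Proposition~\ref{key}. Section~\ref{sec:fixed} proves Proposition~\ref{attracting}. It keeps the residue computation of \cite{ABDPR}, but no longer needs Epstein's theory of finite type maps. The real quartic examples of \cite{ABDPR} are a separate application of the precise form, and we do not revisit them.

\section{Construction of the wandering domain}\label{sec:wandering}

In this section we take Propositions~\ref{key} and~\ref{attracting} for granted.

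\begin{proof}[Proof of the precise form]
Let $\xi$ be an attracting fixed point of $\Lav_f$. Choose $\kappa<1$ and a disk $V\Subset\B_f$ centered at $\xi$ on which $|\Lav_f(z)-\xi|\le\kappa|z-\xi|$. Choose also a disk $W\Subset\B_g$. By Proposition~\ref{key}, for $(z,w)\in V\times W$ the first coordinate of $P^{\circ(2n+1)}(z,g^{\circ n^2}(w))$ is within $\kappa|z-\xi|+\varepsilon_n$ of $\xi$, where $\varepsilon_n\to0$. Hence it lies in $V$ for all $n\ge p$, if $p$ is large. Put
\[
U:=V\times g^{\circ p^2}(W),\qquad \tau_n:=n^2-p^2 .
\]
By induction, $P^{\circ\tau_n}(U)\subset V\times g^{\circ n^2}(W)$ for $n\ge p$. The supremum $d_n$ over $U$ of the distance from the first coordinate of $P^{\circ\tau_n}$ to $\xi$ satisfies $d_{n+1}\le\kappa d_n+\varepsilon_n$. Therefore
\begin{equation}\label{eq:limit}
P^{\circ\tau_n}\longrightarrow(\xi,0)\quad\text{uniformly on }U.
\end{equation}

The set $Y:=\bigcup_{j\ge0}g^{\circ j}(W)$ is bounded. So there is $R$ such that $V\subset D(0,R)$, and $|f(z)+\pi^2w/4|\ge|z|$ whenever $|z|\ge R$ and $w\in Y$. An orbit from $U$ that left $D(0,R)\times Y$ could never come back, contrary to \eqref{eq:limit}. Thus the whole sequence of iterates is uniformly bounded on $U$.

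The map $P$ has finite fibers, so it is open. Each $P^{\circ i}(U)$ is therefore a connected open set on which the iterates are uniformly bounded. It lies in a Fatou component $\Omega_i$, and $P^{\circ i}(\Omega_0)\subset\Omega_i$. By \eqref{eq:limit}, $P^{\circ\tau_n}$ tends to the constant $(f^{\circ i}(\xi),0)$ on $P^{\circ i}(U)$. By normality and the identity principle, it does so on all of $\Omega_i$. These constants are pairwise distinct, because $\phi_f(f^{\circ i}(\xi))=\phi_f(\xi)+i$. Hence so are the $\Omega_i$, and $\Omega_0$ is wandering.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take the map in the Example, with $a\ne0$ given by Proposition~\ref{attracting}. Its part of highest degree, $(az^3,w^3)$, vanishes only at the origin, so the map extends to an endomorphism of $\Ptwo$. The argument above applies word for word to this extension.
\end{proof}

\section{Parabolic implosion along a model orbit}\label{sec:implosion}

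We now prove Proposition~\ref{key}.

\subsection{Setting}
Fix compact sets $C_f\subset\B_f$ and $C_g\subset\B_g$, and let $(z_0,w)\in C_f\times C_g$. Put
\[
N:=2n+1,\qquad\theta:=\pi/N,\qquad t:=\tan\theta,
\]
and for $1\le k\le N$,
\[
z_k:=f(z_{k-1})+e_k,\qquad e_k:=\frac{\pi^2}{4}\,g^{\circ(n^2+k-1)}(w).
\]
Then $P^{\circ N}(z_0,g^{\circ n^2}(w))=(z_N,g^{\circ(n+1)^2}(w))$. The second coordinate tends to $0$ uniformly, so we must show that $z_N\to\Lav_f(z_0)$ uniformly. In this section, the constants in $O(\cdot)$ and the thresholds in Lemmas~\ref{lem:step} and~\ref{lem:cross} depend only on $f$, $g$ and $C_g$.

We have $1/g^{\circ j}(w)=j+O(\log j)$, by \eqref{eq:orbit} applied to $z\mapsto-g(-z)$. Since $4(n^2+k-1)=N^2-2(N-2k)-3$ and $t^2=\theta^2+O(N^{-4})$, we get
\begin{equation}\label{eq:ek}
e_k=\frac{\pi^2}{N^2-2(N-2k)+O(\log N)}=t^2+\eta_k+O\Bigl(\frac{\log N}{N^4}\Bigr),
\end{equation}
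where $\eta_k:=2\pi^2(N-2k)/N^4$.

\subsection{The model orbit}
For $0<k<N$, define
\[
x_k:=-t\cot k\theta,\qquad s_k:=\frac{\sin k\theta}{\sin\theta},\qquad m_k:=\min(k,N-k).
\]
The inequalities $2y/\pi\le\sin y\le y$ on $[0,\pi/2]$ and $|\sin ky|\le k|\sin y|$ give
\begin{equation}\label{eq:size}
\frac{m_k}2\le s_k\le m_k,\qquad |x_k|\le\frac1{s_k\cos\theta}\le\frac4{m_k}.
\end{equation}
Consider the M\"obius map
\[
M(z):=\frac{z+t^2}{1-z}.
\]
For $1<k<N$,
\begin{equation}\label{eq:model}
M(x_{k-1})=x_k,\qquad M'(x_{k-1})=\frac{s_{k-1}^2}{s_k^2}.
\end{equation}
The first identity is the addition formula $M(t\tan y)=t\tan(y+\theta)$, taken at $y=(k-1)\theta-\pi/2$. The second follows from $M'(z)=(1-z)^{-2}\cos^{-2}\theta$ and $1-x_{k-1}=s_k/(s_{k-1}\cos\theta)$.

The quantity we follow, and its approximate increment, are
\[
\delta_k:=s_k^2\,(z_k-x_k),\qquad \alpha_k:=s_k^2\,\bigl(\eta_k-bx_k^3-t^2x_k\bigr).
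\]
Replacing $k$ by $N-k$ preserves $s_k$ and changes the signs of $x_k$ and $\eta_k$. Together with \eqref{eq:size} and $m_k\le N$, this gives
\begin{equation}\label{eq:odd}
\alpha_{N-k}=-\alpha_k,\qquad\alpha_k=O(1/m_k).
\end{equation}

\subsection{A single step}

\begin{lemma}\label{lem:step}
If $m_k$ is large enough and $|\delta_{k-1}|\le m_{k-1}^{1/3}$, then
\[
\delta_k=\delta_{k-1}+\alpha_k+O\bigl(m_k^{-4/3}\bigr).
\]
\end{lemma}

\begin{proof}
Write $m=m_k$ and $z=z_{k-1}$. Since $|m_{k-1}-m|\le1$, the hypothesis and \eqref{eq:size} give $z-x_{k-1}=O(m^{-5/3})$. The numbers $t$, $x_{k-1}$, $x_k$ and $z$ are all $O(1/m)$. Moreover $x_k-x_{k-1}=(x_{k-1}^2+t^2)/(1-x_{k-1})=O(m^{-2})$, so $z-x_k=O(m^{-5/3})$.

Compare the expansion $M(z)=z+z^2+z^3+t^2+t^2z+O(m^{-4})$ with $z_k=f(z)+e_k$. The error in \eqref{eq:ek} is $O(m^{-10/3})$, so
\begin{align*}
z_k&=M(z)+\eta_k-bz^3-t^2z+O(m^{-10/3})\\
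&=M(z)+\eta_k-bx_k^3-t^2x_k+O(m^{-10/3}),
\end{align*}
where replacing $z$ by $x_k$ costs $O(m^{-2}\cdot m^{-5/3})$. As $M''$ is uniformly bounded on $\{|z|\le1/2\}$, Taylor's formula and \eqref{eq:model} give
\[
M(z)=x_k+\frac{s_{k-1}^2}{s_k^2}\,(z-x_{k-1})+O(m^{-10/3}).
\]
Substitute this, subtract $x_k$, and multiply by $s_k^2\le m^2$.
\end{proof}

\subsection{Crossing the eggbeater}

\begin{lemma}\label{lem:cross}
If $K$ is large enough, $N>2K$ and $|\delta_K|\le\frac12K^{1/3}$, then
\[
\delta_{N-K}=\delta_K+O(K^{-1/3}).
\]
\end{lemma}

\begin{proof}
Let $S_k:=\alpha_1+\dots+\alpha_k$. By \eqref{eq:odd}, $S_{N-1}=0$ and $S_k=S_{N-1-k}$. Hence
\[
S_k=O(1+\log m_k),\qquad S_{N-K}-S_K=-\alpha_K=O(1/K).
\]
We prove by induction that $|\delta_k|\le m_k^{1/3}$ for $K\le k\le N-K$. This holds for $k=K$. Let $K<k\le N-K$, and assume the bound at the indices $K,\dots,k-1$. Add up the estimates of Lemma~\ref{lem:step} for $K+1,\dots,k$. Each value $m\ge K$ is taken at most twice by $m_j$, so the errors total $O\bigl(\sum_{m\ge K}m^{-4/3}\bigr)$, and
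\begin{equation}\label{eq:sum}
\delta_k=\delta_K+S_k-S_K+O(K^{-1/3}).
\end{equation}
Since $m_k\ge K$, we get $|\delta_k|\le\frac12m_k^{1/3}+O(\log m_k)$, with a constant independent of $k$, $K$ and $N$. For $K$ large this is at most $m_k^{1/3}$, which completes the induction. Now take $k=N-K$ in \eqref{eq:sum}.
\end{proof}

\subsection{The two ends of the orbit}
We use the following form of the usual limit formulas for Fatou coordinates (Lemma~\ref{lem:limits}). As $K\to\infty$, locally uniformly on $\B_f$ and on $\C$ respectively,
\begin{equation}\label{eq:limits}
\begin{aligned}
\phi_K(z)&:=K^2\Bigl(f^{\circ K}(z)+\frac1K\Bigr)-b\log K\longrightarrow\phi_f(z),\\
\psi_K(Z)&:=f^{\circ K}\Bigl(\frac1K+\frac{Z+b\log K}{K^2}\Bigr)\longrightarrow\psi_f(Z).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix $K$ so large that Lemma~\ref{lem:cross} applies and $|\phi_K+b\log K|\le\frac13K^{1/3}$ on $C_f$. Let $n\to\infty$ with $K$ fixed. All the terms $o(1)$ below are uniform on $C_f\times C_g$. We have $s_K\to K$, $x_K\to-1/K$ and $\max_k|e_k|\to0$. Hence $z_K=f^{\circ K}(z_0)+o(1)$, and
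\[
\delta_K=\phi_K(z_0)+b\log K+o(1).
\]
By Lemma~\ref{lem:cross}, for large $n$ the number $Z:=\delta_{N-K}-b\log K$ satisfies
\[
|Z-\phi_K(z_0)|\le CK^{-1/3},
\]
with $C$ independent of $K$. In particular $Z$ stays bounded, and
\[
z_{N-K}=-x_K+\frac{\delta_{N-K}}{s_K^2}=\frac1K+\frac{Z+b\log K}{K^2}+o(1).
\]
After the remaining $K$ steps we find $z_N=\psi_K(Z)+o(1)$. Therefore
\[
\limsup_{n\to\infty}\ \sup_{C_f\times C_g}|z_N-\Lav_f(z_0)|
\le\sup_{\substack{z\in C_f\\|Z-\phi_K(z)|\le CK^{-1/3}}}\bigl|\psi_K(Z)-\psi_f(\phi_f(z))\bigr| .
\]
The left side does not depend on $K$. By \eqref{eq:limits}, the right side tends to $0$ as $K\to\infty$.
\end{proof}

\begin{remark}
The same proof handles arbitrary $N\to\infty$ and $e_k=\theta^2+O(N^{-3})$. Set $\eta_k:=e_k-t^2$, and keep the terms $s_k^2\eta_k=O(1/N)$ apart from $\alpha_k$. They add a bounded quantity to \eqref{eq:sum}, which does not affect the induction. For fixed $K$, their sum over $K<k\le N-K$ is $\sigma_N+o(1)$, where $\sigma_N:=\sum_{0<k<N}s_k^2(e_k-\theta^2)$. One obtains $z_N=\psi_f(\phi_f(z_0)+\sigma_N)+o(1)$. This is the phase formula of \cite{AB}, which contains Lavaurs' theorem. We do not use it.
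\end{remark}

\section{Attracting fixed points of cubic Lavaurs maps}\label{sec:fixed}

We now prove Proposition~\ref{attracting}. Let $f(z)=z+z^2+(1-b)z^3$ with $b$ near $0$, and write $\phi_b$, $\psi_b$, $\Lav_b$ for the associated maps.

\medskip\noindent{\bf Step 1. The horn map.}
Let $0\le\re Z\le1$ and $\im Z\to+\infty$. By \eqref{eq:rep}, the point $-1/\psi_b(Z)=Z+O(\log|Z|)$ is large and its argument tends to $\pi/2$. So $\psi_b(Z)\in\B_f$, and \eqref{eq:att} gives
\[
\E_b(Z):=\phi_b(\psi_b(Z))=Z+b\log(-Z)-b\log Z+o(1)=Z-\pi\ii b+o(1),
\]
uniformly in $b$. By the functional equations, $\E_b$ is defined on an upper half-plane independent of $b$, and commutes with $Z\mapsto Z+1$. By the removable singularity theorem,
\[
\E_b(Z)=Z+u\bigl(b,e^{2\pi\ii Z}\bigr),
\]
where $u(b,\zeta)$ is holomorphic near $(0,0)$ and $u(b,0)=-\pi\ii b$.

\medskip\noindent{\bf Step 2. The function $u(0,\cdot)$ is not identically zero.}
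Otherwise $\Lav_0\circ\psi_0=\psi_0\circ\E_0=\psi_0$ on an upper half-plane. Then $\Lav_0$ is the identity on a nonempty open subset of the immediate basin, hence on the whole immediate basin. But that basin contains a critical point $c$ of $f$. From $\phi_0=\phi_0\circ f-1$ we get $\phi_0'(c)=0$, so $\Lav_0'(c)=0$, a contradiction.

\medskip\noindent{\bf Step 3. Fixed points and their multipliers.}
Let $q\ge1$ be the order of $u(0,\cdot)$ at $0$, and let $\gamma$ be a small circle around $0$. For small $b\ne0$, the function $u(b,\cdot)$ has $q$ zeros $\zeta_1,\dots,\zeta_q$ inside $\gamma$, and none of them is $0$.

These zeros are simple. Indeed $\partial_bu(0,0)\ne0$, so near the origin $\{u=0\}$ is a graph $b=\beta(\zeta)$, and $\beta$ is nonconstant by Step~2. On this graph, $\partial_\zeta u=-\beta'\,\partial_bu$ does not vanish for small $\zeta\ne0$.

Choose $Z_j$ with $e^{2\pi\ii Z_j}=\zeta_j$, and put $\xi_j:=\psi_b(Z_j)$. Then $\phi_b(\xi_j)=Z_j$, so $\xi_j$ is a fixed point of $\Lav_b$. Its multiplier is
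\[
\rho_j=\psi_b'(Z_j)\,\phi_b'(\xi_j)=\E_b'(Z_j)=1+2\pi\ii\,\zeta_j\,\partial_\zeta u(b,\zeta_j).
\]
The residue theorem gives
\[
\sum_{j=1}^q\frac1{1-\rho_j}-\frac1{2\pi^2b}=\frac1{4\pi^2}\int_\gamma\frac{d\zeta}{\zeta\,u(b,\zeta)},
\]
and the integral stays bounded as $b\to0$. The condition $a\in D(1-r,r)$ means that $\re(1/b)>1/(2r)$. If $r$ is small, it forces $\re\frac1{1-\rho_j}>\frac12$ for some $j$, that is, $|\rho_j|<1$. \qed

\appendix

\section{Classical facts on Fatou coordinates}\label{app}

Let $f(z)=z+z^2+(1-b)z^3+O(z^4)$ be a polynomial. Everything in this appendix is classical; see \cite[\S10]{Mi} and \cite{Do,Sh}. We recall the construction in order to fix the normalizations.

\begin{proposition}
There are holomorphic maps $\phi_f:\B_f\to\C$ and $\psi_f:\C\to\C$ with $\phi_f\circ f=\phi_f+1$ and $\psi_f(Z+1)=f(\psi_f(Z))$, such that, as $Z\to\infty$,
\begin{align}
-1/Z\in\B_f\ \text{ and }\ \phi_f(-1/Z)&=Z-b\log Z+o(1)&&\text{if }|\arg Z|\le2\pi/3,\label{eq:att}\\
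-1/\psi_f(Z)&=Z+b\log(-Z)+o(1)&&\text{if }|\arg(-Z)|\le2\pi/3.\label{eq:rep}
\end{align}
If $f$ depends holomorphically on a parameter, then so do $\phi_f$ and $\psi_f$, and the estimates are locally uniform in the parameter.
\end{proposition}

\begin{proof}
Put $F(Z):=-1/f(-1/Z)=Z+1+b/Z+O(Z^{-2})$. For large $R$ we have $|F(Z)-Z-1|\le1/4$ on $\Sigma:=\{\re Z+|\im Z|>R\}$. Hence $F(\Sigma)\subset\Sigma$, and $|F^{\circ j}(Z)|\ge\frac13\max(|Z|,j)$ on $\Sigma$. The function $\lambda(Z):=Z-b\log Z$ satisfies $\lambda\circ F-\lambda-1=O(Z^{-2})$. Summing along orbits, we see that $\lambda\circ F^{\circ j}-j$ converges uniformly on $\Sigma$ to a function $\Phi^+=\lambda+O(1/Z)$, with $\Phi^+\circ F=\Phi^++1$. Every orbit in $\B_f$ enters the petal $\{-1/z\in\Sigma\}$, so $\phi_f(z):=\Phi^+(-1/z)$ extends to $\B_f$ by the functional equation.

The same argument for $Z\mapsto-F^{-1}(-Z)$ yields $\Phi^-(Z)=Z-b\log(-Z)+O(1/Z)$ on $-\Sigma$, with $\Phi^-\circ F^{-1}=\Phi^--1$. For large $Z$ with $|\arg(-Z)|\le2\pi/3$, Rouch\'e's theorem gives a unique, simple solution $\Psi(Z)\in D(Z,|Z|/10)$ of $\Phi^-(\Psi(Z))=Z$. Then $\Psi(Z)=Z+O(\log|Z|)$, whence $\Psi(Z)=Z+b\log(-Z)+o(1)$. By uniqueness, $\Psi(Z-1)=F^{-1}(\Psi(Z))$. So $\psi_f:=-1/\Psi$ extends to $\C$ by the functional equation. Each step is holomorphic and locally uniform in the parameter.
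\end{proof}

The \emph{immediate basin} is the component of $\B_f$ containing the petal $\{-1/z\in\Sigma\}$. By a theorem of Fatou, it contains a critical point of $f$ \cite[\S10]{Mi}. This was used in Section~\ref{sec:fixed}.

The proof of the next lemma uses only the functional equations and the normalizations stated in the Introduction. So it also shows that these determine $\phi_f$ and $\psi_f$.

\begin{lemma}\label{lem:limits}
The limits \eqref{eq:limits} hold. Moreover, locally uniformly on $\B_f$,
\begin{equation}\label{eq:orbit}
-1/f^{\circ K}(z)=K+b\log K+\phi_f(z)+o(1)\qquad\text{as }K\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
The increments of $Z_K:=-1/f^{\circ K}(z)$ tend to $1$ locally uniformly, so $Z_K\sim K$. By \eqref{eq:att}, $\phi_f(z)+K=Z_K-b\log K+o(1)$, which is \eqref{eq:orbit}. Taking reciprocals gives $\phi_K\to\phi_f$.

Similarly, \eqref{eq:rep} gives $-1/\psi_f(Z-K)=-K+Z+b\log K+o(1)$ locally uniformly on $\C$. Taking reciprocals,
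\[
\psi_f(Z-K)=\frac1K+\frac{h_K(Z)+b\log K}{K^2},
\]
where the entire functions $h_K$ tend to the identity locally uniformly. Applying $f^{\circ K}$, we get $\psi_f=\psi_K\circ h_K$. By Rouch\'e's theorem, for large $K$ every $Z$ in a given compact set equals $h_K(Z')$ for some $Z'=Z+o(1)$. Thus $\psi_K(Z)=\psi_f(Z')=\psi_f(Z)+o(1)$, uniformly on that set.
\end{proof}

\end{document}
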